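\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\mun}{\mu_{\rm norm}}

\title{Polynomials with optimal condition number: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beltr\'an, Etayo, Marzo and Ortega-Cerd\`a answered a question of Shub and
Smale by exhibiting polynomials of degree $N$ with condition number
$O(\sqrt N)$. We give a short proof of their theorem, in its full generality,
that uses only calculus in one variable.
\end{abstract}
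\maketitle

\section{Introduction}

\subsection{The condition number of a univariate polynomial}

Let $P(z)=\sum_{i=0}^Na_iz^i$ be a complex polynomial of degree $N$. Its Weyl
norm is given by $\|P\|^2=\sum_{i}\binom Ni^{-1}|a_i|^2$. Polar coordinates and
the beta integral
$\int_0^\infty u^i(1+u)^{-N-2}\,du=\frac1{N+1}\binom Ni^{-1}$ show that
\begin{equation}\label{eq:norm}
\|P\|^2=(N+1)\int_\C\frac{|P(z)|^2}{(1+|z|^2)^N}\,
\frac{dA(z)}{\pi(1+|z|^2)^2},
\end{equation}
where $dA$ is Lebesgue measure. The measure in \eqref{eq:norm} has total
mass $1$.

The normalized condition number of Shub and Smale \cite{BezI,BezIII} measures
how fast a zero $\zeta$ of $P$ moves when $P$ is perturbed in this norm. In one
variable it is given by the following formula (see \cite{Facility}), which the
reader may take as the definition:
\begin{equation}\label{eq:mu}
\mun(P,\zeta)=\sqrt N\,\frac{\|P\|\,(1+|\zeta|^2)^{N/2-1}}{|P'(\zeta)|},
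\qquad \mun(P)=\max_{P(\zeta)=0}\mun(P,\zeta).
\end{equation}

\subsection{The problem of Shub and Smale}

Random polynomials tend to be well conditioned, whereas familiar ones such as
$z^N-1$ have an exponentially large condition number. This contrast motivated
the following question in 1993.

\begin{problem}[Shub and Smale \cite{BezIII}]\label{problem}
Describe explicitly, for each $N$, a polynomial of degree $N$ whose normalized
condition number does not exceed $N$.
\end{problem}

Beltr\'an, Etayo, Marzo and Ortega-Cerd\`a \cite{BEMO} solved
Problem~\ref{problem} with a closed formula for polynomials $P_N$ satisfying
$\mun(P_N)\le C\sqrt N$. They also showed that the order $\sqrt N$ cannot be
improved.

\subsection{Relation to earlier work}

The proof in \cite{BEMO} takes place on the sphere, where the zeros of $P_N$
are equally spaced along certain parallels. The logarithmic potential of the
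zeros is compared with that of the parallels, and the latter with that of the
surface measure. The first comparison is the long one. It rests on quadrature
estimates along each parallel, it needs three different arguments according to
the distance to the parallel, and it ends with bounds for several singular
integrals. The second comparison uses Simpson's rule, whose weights are built
into $P_N$.

Beltr\'an and Lizarte \cite{BL} later treated a simpler family, defined for
$N=4M^2$, and obtained numerical constants, which we do not pursue. They keep
the comparison of bands and parallels on the sphere, but they evaluate the
product over each parallel exactly. Their family has no Simpson weights, and
their result does not contain that of \cite{BEMO}. We show in
Appendix~\ref{app:simpson} that the general theorem becomes false when these
weights are dropped.

Exact products over circles, with exponentially small errors, were used earlier
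by Borichev, Dhuez and Kellay \cite[Proposition~3.1]{BDK} to approximate radial
weights by moduli of analytic functions. We take this device from
\cite{BDK,BL}. The polynomials, and the idea of exploiting the Simpson weights,
come from \cite{BEMO}. No result of these three papers is used in our proofs.

\subsection{Main result}

For $|h|<1$ let $\rho(h)=\sqrt{(1-h)/(1+h)}$. Set $T_{0,h}=1$ and
\[
T_{n,h}(z)=\bigl(z^n-\rho(h)^n\bigr)\bigl(z^n-\rho(h)^{-n}\bigr),\qquad n\ge1.
\]
Our purpose is to give a short proof of the following result.

\begin{theorem}[{\cite[Theorem~1.5]{BEMO}}]\label{th:main}
Let $C_1,C_2>0$ and $M\ge2$. Let $r_1,\dots,r_M$ be integers with
$C_1j\le r_j\le C_2j$, and put $N=r_M+2(r_1+\dots+r_{M-1})$. Set $s_1=0$ and
$s_j=\lfloor r_j/6\rfloor$ for $2\le j\le M$, and let
\[
H_j=1-\frac2N(r_1+\dots+r_j),\qquad h_j=H_j+\frac{r_j}N,\qquad 1\le j\le M-1.
\]
Then the polynomial of degree $N$
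\begin{equation}\label{eq:PN}
P_N(z)=(z^{r_M-2s_M}-1)\prod_{j=1}^{M-1}
T_{r_j-2s_j,\,h_j}(z)\,T_{s_j+s_{j+1},\,H_j}(z)
\end{equation}
satisfies $\mun(P_N)\le C\sqrt N$, where $C$ depends only on $C_1$ and $C_2$.
\end{theorem}

In \cite{BEMO} one writes $r_j=6s_j+rem_j$ for $j\ge2$, so that
$r_j-2s_j=4s_j+rem_j$, and the factors with $j=1$ are displayed separately. The
polynomial is the same.

\begin{remark}
As noted in \cite{BEMO}, every degree $N\ge16$ occurs with $C_1=1$ and
$C_2=16$. Take $M=\lfloor\sqrt N/2\rfloor$ and $r_j=4j-1$ for $j<M$. Then
$r_M=N-4M^2+6M-2$ lies between $6M-2$ and $14M+1$.
\end{remark}

\subsection{Reduction to a single binomial}

All implicit constants in $\lesssim$, $\gtrsim$ and $O(\cdot)$ depend only on
$C_1$ and $C_2$, and $f\eqsim g$ stands for $f\lesssim g\lesssim f$.

The polynomial \eqref{eq:PN} is a product of binomials,
\begin{equation}\label{eq:product}
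P_N(z)=\prod_{k\in K}(z^{n_k}-\rho_k^{n_k}),
\end{equation}
with $n_k\ge1$ and distinct radii $\rho_k>0$. The indexing is fixed in
Section~\ref{sec:zeros}. We normalize $P_N$ and its factors by
\[
W(z)=\frac{|P_N(z)|}{(1+|z|^2)^{N/2}},\qquad
b_k(z)=\frac{|z^{n_k}-\rho_k^{n_k}|}{\max(|z|,\rho_k)^{n_k}}\le2 .
\]
The next statement says that, at any given point, only one factor matters.

\begin{theorem}\label{th:binomial}
For every $k\in K$,
\begin{equation}\label{eq:nk}
n_k\eqsim\sqrt N\,\frac{\rho_k}{1+\rho_k^2}.
\end{equation}
Moreover, if $z\ne0$ and $k\in K$ minimizes $\bigl|\log(|z|/\rho_k)\bigr|$,
then
\begin{equation}\label{eq:key}
W(z)\eqsim b_k(z).
\end{equation}
\end{theorem}

The proof has two steps, and they are where the argument gets shorter. First,
in a suitable variable the radial part of $\log W$ is the integral of a
sawtooth function against an explicit kernel, and one Taylor expansion bounds
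it. This replaces the comparison of bands with parallels in
\cite[Proposition~6.1]{BEMO}. Second, the single inequality \eqref{eq:decay}
controls all the other factors, wherever $z$ is and whether their zeros are
near $z$ or far from it. Neither step uses spherical geometry or potential
theory.

\subsection{Proof of Theorem \ref{th:main}}\label{sec:deduction}

By \eqref{eq:key} we have $W\lesssim1$, so \eqref{eq:norm} gives
$\|P_N\|\lesssim\sqrt N$. Let $\zeta$ be a zero of $P_N$, say
$|\zeta|=\rho_k$. For $z$ close to $\zeta$, \eqref{eq:key} holds with this $k$.
Dividing it by $|z-\zeta|$ and letting $z\to\zeta$, we get
\[
\frac{|P_N'(\zeta)|}{(1+\rho_k^2)^{N/2}}\eqsim\frac{n_k}{\rho_k}
\eqsim\frac{\sqrt N}{1+\rho_k^2},
\]
where the last step is \eqref{eq:nk}. Hence \eqref{eq:mu} yields
$\mun(P_N,\zeta)\eqsim\|P_N\|\lesssim\sqrt N$. \qed

\section{Organization of the paper}

Section~\ref{sec:zeros} lists the circles that carry the zeros and records
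three elementary estimates. Section~\ref{sec:proof} proves
Theorem~\ref{th:binomial}, which completes the proof of Theorem~\ref{th:main}.
The appendices contain two by-products that this proof does not need.
Appendix~\ref{app:potential} recovers the estimate of \cite{BEMO} for the
logarithmic potential on the sphere. Appendix~\ref{app:simpson} determines what
happens without the Simpson weights.

\section{Description of the zeros of $P_N$}\label{sec:zeros}

We parametrize a radius $t\ge0$ by $x=Nt^2/(1+t^2)\in[0,N)$. Thus $t=R(x)$,
where
\[
R(x)=\sqrt{\frac{x}{N-x}},\qquad\text{and we let}\qquad
\varphi(x)=(\log R)'(x)=\frac1{2x}+\frac1{2(N-x)} .
\]
For $0<x<N$ we have $R(x)=\rho(1-2x/N)$ and $R(N-x)=1/R(x)$.

Extend the data by $r_{2M-j}=r_j$ and $s_{2M-j}=s_j$, and put $L=4M-2$. Cut
$[0,N]$ into consecutive intervals $I_1,\dots,I_{2M-1}$ of lengths
$r_1,\dots,r_{2M-1}$. List their endpoints and midpoints as
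\[
0=x_0<x_1<\dots<x_L=N,
\]
so that $I_j=[x_{2j-2},x_{2j}]$ has midpoint $x_{2j-1}$. For $1\le k\le L-1$
define
\[
\rho_k=R(x_k),\qquad d_k=\min(k,L-k),\qquad
n_k=\begin{cases}r_j-2s_j&\text{if }k=2j-1,\\
s_j+s_{j+1}&\text{if }k=2j.\end{cases}
\]
These numbers are symmetric:
\begin{equation}\label{eq:sym}
x_{L-k}=N-x_k,\qquad \rho_{L-k}=1/\rho_k,\qquad n_{L-k}=n_k .
\end{equation}
For $j<M$ we have $\rho_{2j-1}=\rho(h_j)$ and $\rho_{2j}=\rho(H_j)$, while
$\rho_{2M-1}=1$. Hence \eqref{eq:PN} is exactly \eqref{eq:product} with
$K=\{k:n_k>0\}$. Since $s_1=0$, telescoping gives
\begin{equation}\label{eq:count}
n_1+\dots+n_{2j-2}=x_{2j-2}+s_j,\qquad 1\le j\le 2M-1 .
\end{equation}
Taking $j=2M-1$ and adding $n_{L-1}=r_1$ confirms that $P_N$ has degree $N$.

\begin{lemma}[Size and spacing of the circles]\label{lem:sizes}
Let $1\le k\le L-1$. Then:
\begin{enumerate}
\item[(i)] $\min(x_k,N-x_k)\eqsim d_k^2$;
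\item[(ii)] $n_k\eqsim d_k$ if $k\in K$;
\item[(iii)] $\log(\rho_{k+1}/\rho_k)\gtrsim1/d_k$ if $k\le L-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:sym} we may assume $k\le L/2$ in (i) and (ii), and $k<L/2$ in
(iii). Then $d_k=k$. For $1\le i\le L/2$ we have
$x_i-x_{i-1}=\frac12r_{\lceil i/2\rceil}\eqsim i$, and summing gives (i). For
(ii), note that $2r_j/3\le r_j-2s_j\le r_j$, and that each $s_j$ either
vanishes or lies between $r_j/11$ and $r_j/6$. Finally,
\[
\log\frac{\rho_{k+1}}{\rho_k}=\int_{x_k}^{x_{k+1}}\varphi(x)\,dx
\ge\frac{x_{k+1}-x_k}{2x_{k+1}}\eqsim\frac1k . \qedhere
\]
\end{proof}

\section{The proof of Theorem \ref{th:binomial}}\label{sec:proof}

By the definition of $W$ and $b_l$,
\begin{equation}\label{eq:factor}
W(z)=G(|z|)\prod_{l\in K}b_l(z),\qquad\text{where}\quad
G(t)=\frac{\prod_{l\in K}\max(t,\rho_l)^{n_l}}{(1+t^2)^{N/2}} .
\end{equation}
We estimate first $G$ and then the product.

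\subsection{The radial factor}

\begin{lemma}[Comparison of the circles with the weight]\label{lem:radial}
We have $G(t)\eqsim1$ for all $t\ge0$.
\end{lemma}

\begin{proof}
By \eqref{eq:sym}, $G(0)=1$ and $G(1/t)=G(t)$. So we may assume that $t=R(y)$
with $0<y\le N/2$. The function $G$ is continuous, and away from the radii
$\rho_l$ it satisfies
$tG'(t)/G(t)=\sum_{\rho_l<t}n_l-Nt^2/(1+t^2)$. Therefore, as in Jensen's
formula,
\begin{equation}\label{eq:jensen}
\log G(R(y))=\int_0^yD(x)\varphi(x)\,dx,\qquad
D(x)=\Bigl(\,\sum_{x_l<x}n_l\Bigr)-x .
\end{equation}
By \eqref{eq:count}, on the interval $I_j$ the function $D$ is the odd sawtooth
\[
D(x_{2j-1}+v)=\Bigl(\frac{r_j}2-s_j\Bigr)\sgn v-v,\qquad 0<|v|<\frac{r_j}2 .
\]
In particular $|D|\le r_j/2$ inside $I_j$, and
\begin{equation}\label{eq:moments}
\int_{I_j}D(x)\,dx=0,\qquad
\int_{I_j}(x-x_{2j-1})D(x)\,dx=\frac{r_j^2(r_j-6s_j)}{24}.
\end{equation}

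For $0<x\le N/2$ and $i=0,1,2$ we have $|\varphi^{(i)}(x)|\le2x^{-i-1}$. On
$I_1$ we have $|D(x)|\le x$, because $s_1=0$. On $I_j$ with $2\le j\le M$ we
have $|D(x)|\lesssim j$ and $x\ge x_{2j-2}\gtrsim j^2$. In both cases
\begin{equation}\label{eq:crude}
\int_{I_j\cap[0,N/2]}|D|\,\varphi\,dx\lesssim1,\qquad 1\le j\le M .
\end{equation}
If $2\le j\le M-1$, then $I_j\subset[0,N/2]$. Expanding $\varphi$ to first
order at $x_{2j-1}$ and using \eqref{eq:moments}, we obtain
\begin{equation}\label{eq:taylor}
\int_{I_j}D\varphi\,dx=\frac{r_j^2(r_j-6s_j)}{24}\,\varphi'(x_{2j-1})
+O\bigl(r_j^4\,j^{-6}\bigr).
\end{equation}
This is $O(j^{-2})$, since $0\le r_j-6s_j\le5$ and
$|\varphi'(x_{2j-1})|\lesssim j^{-4}$.

Now split the integral in \eqref{eq:jensen} along the intervals $I_j$. Apply
\eqref{eq:crude} to the first and last pieces and \eqref{eq:taylor} to the
others. This gives $|\log G(R(y))|\lesssim1+\sum_jj^{-2}\lesssim1$.
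\end{proof}

\subsection{The other binomials}

\begin{lemma}[Comparison of the remaining factors with $1$]\label{lem:others}
Let $z\neq0$, and let $k\in K$ minimize $\bigl|\log(|z|/\rho_k)\bigr|$. Then
$\prod_{l\in S}b_l(z)\eqsim1$ for every set $S\subset K\setminus\{k\}$.
\end{lemma}

\begin{proof}
Let $l\in K\setminus\{k\}$. We have $b_l(z)=|1-w_l|$, where
$w_l=(z/\rho_l)^{\pm n_l}$ and the sign is chosen so that $|w_l|\le1$. By the
choice of $k$ and the triangle inequality,
$\bigl|\log(|z|/\rho_l)\bigr|\ge\frac12|\log(\rho_k/\rho_l)|$.

Every integer $i$ between $k$ and $l$ satisfies $d_i\le d_l+|k-l|$. Summing
Lemma~\ref{lem:sizes}(iii) over the $|k-l|$ gaps between $\rho_k$ and $\rho_l$,
and using Lemma~\ref{lem:sizes}(ii), we get
\begin{equation}\label{eq:decay}
\log\frac1{|w_l|}\ge\frac{n_l}2\Bigl|\log\frac{\rho_k}{\rho_l}\Bigr|
\gtrsim\frac{d_l\,|k-l|}{d_l+|k-l|}\ge\frac12\min(d_l,|k-l|).
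\end{equation}
Thus $|w_l|\le q^{m_l}$, where $m_l=\min(l,L-l,|k-l|)\ge1$ and $q\in(0,1)$
depends only on $C_1$ and $C_2$. Each integer $m\ge1$ equals $m_l$ for at most
four values of $l$. Hence
\[
0<\prod_{m=1}^\infty(1-q^m)^4\le\prod_{l\in S}b_l(z)
\le\prod_{m=1}^\infty(1+q^m)^4<\infty . \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{th:binomial}}

By Lemma~\ref{lem:sizes}(i) and (ii), for $k\in K$,
\[
\sqrt N\,\frac{\rho_k}{1+\rho_k^2}=\sqrt{\frac{x_k(N-x_k)}N}
\eqsim d_k\eqsim n_k,
\]
which is \eqref{eq:nk}. Inserting Lemmas~\ref{lem:radial} and \ref{lem:others}
into \eqref{eq:factor} gives \eqref{eq:key}. \qed

\begin{remark}
Only the moduli of the numbers $w_l$ were used. Theorem~\ref{th:main} therefore
remains true if the zeros on each circle are rotated by an arbitrary angle.
\end{remark}

\appendix

\section{The logarithmic potential on the sphere}\label{app:potential}

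In \cite{BEMO}, Theorem~\ref{th:main} is deduced from a two-sided estimate on
the unit sphere $\Sph$. That estimate also follows from
Theorem~\ref{th:binomial}. Let $\hat z\in\Sph$ correspond to $z\in\C$ under
stereographic projection, so that
\begin{equation}\label{eq:chord}
|\hat z-\hat w|=\frac{2|z-w|}{\sqrt{(1+|z|^2)(1+|w|^2)}} .
\end{equation}
Let $p_1,\dots,p_N\in\Sph$ correspond to the zeros of $P_N$. Put
$\delta(p)=\sqrt N\dist(p,\{p_1,\dots,p_N\})$ and $\kappa=\frac12-\log2$.

\begin{proposition}[{\cite[Theorem~1.9]{BEMO}}]
For all $p\in\Sph$ we have $\delta(p)\lesssim1$ and
$\prod_{i=1}^N|p-p_i|\eqsim e^{-\kappa N}\delta(p)$.
\end{proposition}

\begin{proof}
The circle $|z|=R(x)$ corresponds to the parallel at angular distance
$2\arcsin\sqrt{x/N}$ from $\hat0$. For $1\le k\le L/2$ we have
$\sqrt{x_k}-\sqrt{x_{k-1}}\le(x_k-x_{k-1})/\sqrt{x_k}\lesssim1$. By this and
\eqref{eq:sym}, every $p$ is within $O(N^{-1/2})$ of a parallel $|z|=\rho_k$
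with $k$ odd, and every odd $k$ belongs to $K$. This parallel carries $n_k$
equally spaced points $p_i$, and its radius is
$2\rho_k/(1+\rho_k^2)\eqsim n_k/\sqrt N$. Hence $\delta\lesssim1$.

We claim that $W(z)\eqsim\delta(\hat z)$ for $z\ne0$. Let $k$ be as in
\eqref{eq:key}. Since $b_k\le2$ and $b_l(z)\eqsim1$ for $l\ne k$ by
Lemma~\ref{lem:others}, we have $W(z)\lesssim b_l(z)$ for every $l\in K$. If
$\zeta$ is any zero of $P_N$, say $|\zeta|=\rho_l$, it follows that
\[
W(z)\lesssim b_l(z)\le\frac{n_l\,|z-\zeta|}{\max(|z|,\rho_l)}
\lesssim\sqrt N\,|\hat z-\hat\zeta| .
\]
The last step uses \eqref{eq:nk}, \eqref{eq:chord} and
$\rho_l^2(1+|z|^2)\le\max(|z|,\rho_l)^2(1+\rho_l^2)$. Thus
$W(z)\lesssim\delta(\hat z)$.

Conversely, write $z=\zeta e^v$ with $\zeta^{n_k}=\rho_k^{n_k}$ and
$|\operatorname{Im}v|\le\pi/n_k$. In the half-strip
$\operatorname{Re}u\le0$, $|\operatorname{Im}u|\le\pi$ we have
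$|1-e^u|\eqsim\min(1,|u|)$. Hence $W(z)\eqsim b_k(z)\eqsim\min(1,n_k|v|)$. If
$n_k|v|\ge1$, then $W(z)\eqsim1\gtrsim\delta(\hat z)$. Otherwise $|v|\le1$, so
$|z|\eqsim\rho_k$ and
\[
\delta(\hat z)\le\sqrt N\,|\hat z-\hat\zeta|
\lesssim\frac{\sqrt N\rho_k|v|}{1+\rho_k^2}\eqsim n_k|v|\eqsim W(z).
\]
This proves the claim.

By \eqref{eq:chord}, $\prod_i|\hat z-p_i|=\lambda W(z)$ with $\lambda>0$
independent of $z$. By the claim and continuity,
$\prod_i|p-p_i|\eqsim\lambda\,\delta(p)$ on all of $\Sph$. To find $\lambda$,
take logarithms and integrate against the normalized surface measure $\sigma$.
For $0\le\epsilon\le2$ the cap $\{|p-p_i|\le\epsilon\}$ has measure
$\epsilon^2/4$. This gives $\int\log|p-p_i|\,d\sigma(p)=-\kappa$. It also gives
$\sigma\{\delta\le\epsilon\}\le\epsilon^2/4$, which together with
$\delta\lesssim1$ implies $\int\log\delta\,d\sigma=O(1)$. Therefore
$\log\lambda=-\kappa N+O(1)$.
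\end{proof}

\section{The role of the Simpson weights}\label{app:simpson}

The bound $r_j-6s_j\le5$ is what makes \eqref{eq:taylor} summable. The same
formula shows what happens without it. Fix an integer $a\ge1$ and take
$r_j=aj$, so that $N=aM^2$ and $C_1=C_2=a$. Let $Q_N$ be the polynomial
\eqref{eq:PN} with every $s_j$ replaced by $0$. For $a=4$ this is the family
of \cite{BL}.

\begin{proposition}
With constants depending only on $a$,
\[
\mun(Q_N)\eqsim\begin{cases}\sqrt N&\text{if }a<12,\\
\sqrt{N\log N}&\text{if }a=12,\\ N^{a/24}&\text{if }a>12.\end{cases}
\]
\end{proposition}

\begin{proof}
Lemmas~\ref{lem:sizes} and \ref{lem:others}, and formulas \eqref{eq:nk} and
\eqref{eq:factor}--\eqref{eq:taylor}, hold for $Q_N$ with the same proofs. Now
$x_{2j-1}=aj^2/2$ for $j\le M$, so \eqref{eq:taylor} becomes
\[
\int_{I_j}D\varphi\,dx=-\frac a{12j}+O\bigl(j^{-2}+j^3M^{-4}\bigr).
\]
Summing, and using $G(1/t)=G(t)$, we find $G(R(x))\eqsim j^{-a/12}$ on $I_j$
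and on $I_{2M-j}$, for $1\le j\le M$.

The mean of $\prod_lb_l^2$ over a circle $|z|=t$ is $O(1)$ by
Lemma~\ref{lem:others}. It is at least $1$ by Jensen's inequality, because each
$\log b_l$ has mean zero on that circle. So \eqref{eq:norm} gives
\[
\|Q_N\|^2\eqsim\int_0^NG(R(x))^2\,dx\eqsim\sum_{j=1}^Mj^{1-a/6}.
\]
The computation of Section~\ref{sec:deduction}, with the factor $G$ retained,
gives $\mun(Q_N,\zeta)\eqsim\|Q_N\|/G(|\zeta|)$ at every zero $\zeta$. Since
$Q_N$ has zeros on the unit circle, where $G\eqsim M^{-a/12}$, we conclude that
\[
\mun(Q_N)^2\eqsim M^{a/6}\sum_{j=1}^Mj^{1-a/6}.
\]
The three cases follow.
\end{proof}

\end{document}
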